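# Linearization, Conservation Laws and Weyl Symmetry Algebras of Coupled Systems Associated with a Polynomial Spectral Problem

Claude

*Autonomous unpublished manuscript*

**Abstract**

*The $q$-component hierarchy of Ma and Zhou is linearized for every $q\ge2$. Its analytic solutions are given by multiple zeros of solutions of the heat hierarchy, and all smooth solutions of the $m$th system arise in this way if and only if $m/\gcd(m,q)$ is odd. Each system has exactly $q$ independent local conservation laws and no pseudo-differential Hamiltonian structure. This proves both conjectures of Ma and Zhou. Their Virasoro symmetry algebra is extended to the Weyl algebra, which, together with the superposition symmetries, exhausts the symmetries of the potential system.*

## 1. Introduction

A Lax pair and an infinite family of symmetries do not decide in what sense a nonlinear system is integrable. The KdV equation has both, along with infinitely many conservation laws and two Hamiltonian structures. The Burgers equation also has both, but it has a single local conservation law and becomes linear after a change of variables. Systems that can be linearized in this way are called $C$-integrable$^{1)}$.

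Ma and Zhou$^{2)}$ derived a hierarchy of $q$-component systems $u_t=K_m$ from a spectral problem of degree $q$ in the spectral parameter. They gave each system a Virasoro algebra of symmetries, almost all of them nonlocal, and found no Hamiltonian structure. They conjectured that the hierarchy has only finitely many polynomial conserved densities and that every system in it is $C$-integrable.

The same flows arise as reductions of the universal hierarchy of Martínez Alonso and Shabat$^{3)}$. The closest subsequent work concerns the system with $q=2$, $m=1$. Hernández Heredero, Shabat and Sokolov$^{4)}$ determined its conserved densities, concluded that it is not Hamiltonian, and presented a linearization due to Adler (see also Ref. 5)). They regarded this linearization as a source of particular solutions only. A related two-component system is studied in Ref. 6). In the scalar case $q=1$, the conservation laws of the Burgers hierarchy are known$^{7)}$, and the symmetries of the heat and Burgers equations have been described by the Weyl algebra$^{8)}$.

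In the present paper we treat all $q\ge2$ and $m\ge1$. We extend Adler's construction to multiple zeros, invert it by an explicit series, and determine exactly when it reaches every smooth solution. In particular, it gives the general solution in the case of Ref. 4). We then find all conservation laws and all symmetries, with no restriction on their order or on their dependence on $x$, $t$ and the potentials. Hamiltonian structures are excluded even when nonlocal coefficients are allowed. The results are stated as Theorems 1–4, each after its proof.

## 2. Potential systems and linear chains

Fix $q\ge2$ and $m\ge1$, and put $N=q+m$ and $\partial=\partial/\partial x$. Components of columns are numbered from $0$ to $q-1$. The spectral problem of Ref. 2) is
$$\phi_x=\begin{pmatrix}1&Q+1\\Q-1&-1\end{pmatrix}\phi,\qquad Q=-\lambda^q+\sum_{i<q}v_i\lambda^i,\qquad u=(v_0,\dots,v_{q-1})^T.\tag{2.1}$$
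Define $c=\sum_{j\ge0}c_j\lambda^{-j}$ by $(\frac12\partial+Q)c=-\lambda^q$. With $c_j=0$ for $j<0$, this means
$$c_0=1,\qquad c_j=\tfrac12\partial c_{j-q}+\sum_{i<q}v_ic_{j-q+i},\quad j\ge1.\tag{2.2}$$
Write $\lambda^mc=c^{(m)}+\bar c$, where $c^{(m)}$ is the polynomial part. Then
$$H:=(\tfrac12\partial+Q)c^{(m)}=-\lambda^N-(\tfrac12\partial+Q)\bar c=-\lambda^N+\sum_{i<q}h_i\lambda^i,\tag{2.3}$$
and the $m$th system is $Q_t=H_x$, or
$$u_t=K_m=\partial h,\qquad h=(h_0,\dots,h_{q-1})^T.\tag{2.4}$$
Its recursion operator is $\Phi=\partial R\partial^{-1}$, and the symmetries found in Ref. 2) are $K_n$ and $\tau_n$, $n\ge0$, where
$$R=\begin{pmatrix}0&\cdots&0&\frac12\partial+v_0\\1&\cdots&0&v_1\\ \vdots&\ddots&\vdots&\vdots\\0&\cdots&1&v_{q-1}\end{pmatrix},\qquad
\begin{aligned}&K_n=\partial R^nu,\\&\tau_n=NtK_{n+m}+\Phi^n\rho_0,\\&(\rho_0)_i=(q-i)v_i+qxv_{ix}.\end{aligned}\tag{2.5}$$

Let us introduce the potential system
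$$w_x=u,\qquad w_t=h,\qquad w=(w_0,\dots,w_{q-1})^T.\tag{2.6}$$
Let $\mathcal A$ be the algebra of smooth real functions of $x,t,w$ and finitely many $\partial^kv_i$, with total derivatives $D_x=\partial$ and $D_t$. The letter $D$ stands for either derivative. An element of $\mathcal A$ is *local* if it does not depend on $w$. We put
$$w_q=-x,\quad w_N=-t,\quad I=\{0,1,\dots,q,N\},\quad W=\sum_{i\in I}w_i\lambda^i,\tag{2.7}$$
so that $D_xW=Q$ and $D_tW=H$. For each $\epsilon=\pm1$, the two operators $D^\epsilon=D+2\epsilon(DW)$ on $\mathcal A[\lambda]$ commute.

We call a sequence $g_0,g_1,\dots$ in $\mathcal A$ an *$\epsilon$-chain* if
$$Dg_n=2\epsilon\sum_{i\in I}g_{n+i}\,Dw_i,\qquad n\ge0,\quad D=D_x,D_t.\tag{2.8}$$
We identify a sequence with the $\mathcal A$-linear functional $g(\lambda^n)=g_n$ on $\mathcal A[\lambda]$. Then (2.8) reads $Dg=gD^\epsilon$.

The operator $D_x^\epsilon$ raises degrees by $q$ and multiplies leading coefficients by $-2\epsilon$. Hence, with $\partial$ acting as $D_x^\epsilon$, the space $\mathcal A[\lambda]$ is a free module over the ring $\mathcal A[\partial]$ of differential operators, with basis
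$$\beta=(1,\lambda,\dots,\lambda^{q-1})^T.$$
Each value of $g(\beta)$ therefore determines exactly one solution of $D_xg=gD_x^\epsilon$. The $\mathcal A$-linear functional $D_tg-gD_t^\epsilon$ solves the same equation. Thus $g$ is a chain as soon as
$$D_t\,g(\beta)=g(D_t^\epsilon\beta).\tag{2.9}$$

Now set $f_n=c_{n-q+1}$, so that $f_n=\delta_{n,q-1}$ for $n<q$. For a polynomial $p$, the value $f(p)$ is the coefficient of $\lambda^{q-1}$ in $pc$. The recursion (2.2) says that $D_xf=fD_x^-$. Moreover,
$$Hc=\tfrac12\bigl(c^{(m)}_xc-c^{(m)}c_x\bigr)-\lambda^qc^{(m)}=\tfrac12(\bar c\,c_x-\bar c_xc)-\lambda^qc^{(m)}$$
contains none of the powers $\lambda^0,\dots,\lambda^{q-1}$. Hence $f(H\beta)=0$, which is (2.9). So $f$ is a $(-)$-chain:
$$\tfrac12D_xf_n=f_{n+q}-\sum_{i<q}v_if_{n+i},\qquad \tfrac12D_tf_n=f_{n+N}-\sum_{i<q}h_if_{n+i}.\tag{2.10}$$
For $q=2$ and $m=1,2$, equivalent relations appear in the second paper of Ref. 3).

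Two properties of $f$ will be used repeatedly. First, the Hankel matrix $T=(f_{n+i})_{0\le n,i<q}$ has ones on its antidiagonal and zeros above it. Thus $\det T=\pm1$, and (2.10) with $n<q$ gives
$$Tu=(f_q,\dots,f_{2q-1})^T,\qquad Th=(f_N,\dots,f_{N+q-1})^T.\tag{2.11}$$
Secondly, assign the weight $(k+1)q-i$ to $\partial^kv_i$. There is exactly one variable of each weight $j\ge1$. By (2.2), $c_j$ is a nonzero constant multiple of it plus a polynomial in variables of lower weight. Therefore $x,t,w,f_q,f_{q+1},\dots$ form a system of coordinates for $\mathcal A$.

## 3. Linearization

Let us now consider the linear system
$$F_{y_i}=-2\Lambda^iF\ \ (2\le i<q),\qquad F_x=2\Lambda^qF,\qquad F_t=2\Lambda^NF,\qquad \Lambda=-\tfrac12\frac{\partial}{\partial y_1},\tag{3.1}$$
for a function $F(y_1,\dots,y_{q-1},x,t)$. Up to scaling, it consists of flows of the heat hierarchy. Put $y_q=-x$, $y_N=-t$ and $G_n=e^{-2y_0}\Lambda^nF$. Then (3.1) is equivalent to
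$$dG_n=-2\sum_{i\in I}G_{n+i}\,dy_i,\qquad n\ge0.\tag{3.2}$$

Suppose that at some point a smooth solution $F$ has a zero of order exactly $q-1$ in $y_1$. Changing the sign of $F$ if necessary, we may assume that $\Lambda^{q-1}F>0$ there. We impose
$$F=\Lambda F=\dots=\Lambda^{q-2}F=0,\quad \Lambda^{q-1}F=e^{2w_0}\qquad\text{at } y_i=w_i(x,t).\tag{3.3}$$
These are the equations $G_n(w,x,t)=\delta_{n,q-1}$, $n<q$. Their Jacobian matrix $-2(G_{n+i})$ is invertible, so they define $w(x,t)$ locally.

Put $u=w_x$. By (3.2), the functions $G_n(w(x,t),x,t)$ obey the first recursion in (2.10), with the same initial values as the $f_n$. Hence
$$G_n(w(x,t),x,t)=f_n,\qquad n\ge0.\tag{3.4}$$
Differentiating the first $q$ of these equalities in $t$ gives $Tw_t=(f_N,\dots,f_{N+q-1})^T$. By (2.11), $w_t=h$. Thus (3.3) produces solutions of (2.6), and hence of (2.4).

To invert the construction, let $w$ be a smooth solution of (2.6) on a domain $\Omega$. Assume for the moment that each point has a neighbourhood on which
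$$|f_n|\le M^{n+1}n^{n/q},\qquad n\ge1,\tag{3.5}$$
for some constant $M$. Define
$$G_n=f(\lambda^nE)=\sum_{k\ge0}p_kf_{n+k},\qquad E=\exp\Bigl(2\sum_{i<q}(w_i-y_i)\lambda^i\Bigr)=\sum_{k\ge0}p_k\lambda^k.\tag{3.6}$$
Cauchy's inequality on the circle $|\lambda|=k^{1/(q-1)}$ gives $|p_k|\le C^{k+1}k^{-k/(q-1)}$ for $k\ge1$. Since $1/(q-1)>1/q$, the series converges locally uniformly on $\mathbb C^q\times\Omega$.

Its termwise derivatives are finite combinations of series of the same kind, so we may differentiate termwise. We have
$$E_{y_i}=-2\lambda^iE,\qquad E_x-2QE=2\lambda^qE,\qquad E_t-2HE=2\lambda^NE.$$
Together with $Df=fD^-$, these give (3.2). At $y=w$ we have $E=1$ and $G_n=f_n$. Thus $F=G_0|_{y_0=0}$ satisfies (3.1) and (3.3). It is the only such function that is entire in $y$, because (3.2) and (3.4) prescribe all $y$-derivatives at $y=w$.

We establish (3.5) by the classical method of nested domains. Suppose that seminorms $\|\cdot\|_s$, $0\le s\le r\le1$, are nonincreasing in $s$ and satisfy, for some integer $L\ge1$,
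$$\|f_{n+L}\|_{s+\delta}\le C\Bigl(\delta^{-L/q}\|f_n\|_s+\sum_{j<L}\|f_{n+j}\|_s\Bigr),\tag{3.7}$$
with $C$ independent of $n,s,\delta$. Choose $M$ larger than $1$, $C(L+1)$ and $\|f_0\|_0,\dots,\|f_{L-1}\|_0$. Induction on $n$ gives $\|f_n\|_{n\delta}\le M^{n+1}\delta^{-n/q}$ whenever $n\delta\le r$. Taking $\delta=r/n$, we obtain
$$\|f_n\|_r\le M^{n+1}(n/r)^{n/q}.\tag{3.8}$$

If $u$ is analytic, let $\|\cdot\|_s$ be the supremum over complex $x$ and real $t$ with $|x-x_0|\le2r-s$ and $|t-t_0|\le r$, where $r$ is small. Cauchy's inequality and the first equation in (2.10) give (3.7) with $L=q$. So (3.5) holds.

Next let $u$ be merely smooth, put $d=\gcd(m,q)$, and suppose that $m/d$ is odd. Set
$$a=q/d,\qquad b=N/d,\qquad L=qN/d,\qquad \mathcal P=(\tfrac12\partial_t)^a-(\tfrac12\partial_x)^b.$$
By (2.10),
$$\mathcal Pf_n\quad\text{and}\quad(\tfrac12\partial_x)^bf_n-f_{n+L}\quad\text{are combinations of }f_n,\dots,f_{n+L-1},\tag{3.9}$$
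with smooth coefficients independent of $n$. Since $b-a$ is odd, one term of the symbol of $\mathcal P$ is real and the other is imaginary. The modulus of the symbol is therefore comparable with $|\xi_t|^a+|\xi_x|^b$, so $\mathcal P$ is semi-elliptic. The interior estimate for such operators$^{9)}$ states that, for smooth $g$ and $B=[-1,1]^2$,
$$\|\partial_x^bg\|_{L^2(B)}\le C\bigl(\|\mathcal Pg\|_{L^2(2B)}+\|g\|_{L^2(2B)}\bigr).$$

Now let $\|\cdot\|_s$ be the $L^2$ norm on the square of half-side $2r-s$ about a given point, with $r$ small. Tile the plane by rectangles with half-sides $\delta/3$ in $x$ and $(\delta/3)^{b/a}\le\delta/3$ in $t$. The doubled rectangles have bounded overlap. Rescaling the interior estimate and summing over the rectangles that meet the smaller square gives
$$\|\partial_x^bg\|_{s+\delta}\le C\bigl(\|\mathcal Pg\|_s+\delta^{-b}\|g\|_s\bigr).$$
Since $b=L/q$, this and (3.9) yield (3.7), and hence (3.8). The derivatives of $f_n$ up to second order are combinations of $f_n,\dots,f_{n+2N}$ with coefficients independent of $n$. Sobolev's inequality thus turns (3.8) into (3.5).

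This argument used only the form of (2.10), the inequalities $1\le q<N$, and the oddness of $(N-q)/\gcd(q,N)$. It therefore applies to any smooth solution of (3.2), with $(q,N)$ replaced by $(q-1,q)$ and $(x,t)$ by $(-y_{q-1},x)$. In view of (3.4), every solution of the form (3.3) must satisfy, at each point,
$$|f_n|\le M^{n+1}n^{n/(q-1)},\qquad n\ge1.\tag{3.10}$$

Finally, let $m/d$ be even. We shall construct a smooth solution that violates (3.10). Both $q/d$ and $N/d$ are now odd. Hence, for $\zeta=\exp(\pi\sqrt{-1}/(2d))$, the numbers $\zeta^q$ and $\zeta^N$ are imaginary, while $\kappa=\operatorname{Re}\zeta^{q-1}\ne0$. Put $\nu=q-\frac32$ and
$$G_n=\operatorname{Re}\int_0^\infty(\zeta s)^n\exp\Bigl(-s^\nu-2\sum_{i\in I}y_i(\zeta s)^i\Bigr)ds.\tag{3.11}$$
The real part of the exponent is $-s^\nu-2\kappa y_{q-1}s^{q-1}+O(1+s^{q-2})$, locally uniformly in $y$. So the $G_n$ are smooth on the closed half-space $\kappa y_{q-1}\ge0$ and satisfy (3.2) there. If $2d$ divides $n$, then
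$$|G_n(0)|=\nu^{-1}\Gamma\bigl((n+1)/\nu\bigr).\tag{3.12}$$
Since $\nu<q-1$, these values obey no bound of the form (3.10).

For each $k$, the coefficient of $\lambda^k$ in $\lambda^n\exp(-2\sum_{i\in I}y_i\lambda^i)$ is a solution of (3.2) that equals $\delta_{nk}$ at the origin. Adding finitely many such solutions, we can prescribe $G_0(0),\dots,G_{2N}(0)$ without changing the later values. We take $G_n(0)=\delta_{n,q-1}$ for $n<q$.

To choose the other values, note that (2.10) and (2.11) give, for $z=w_{q-1}$,
$$z_x=f_q,\quad z_t=f_N,\quad z_{xx}=2f_{2q}+\cdots,\quad z_{xt}=2f_{N+q}+\cdots,\quad z_{tt}=2f_{2N}+\cdots,$$
where the dots are polynomials in the $f_n$ of lower index. The five indices are distinct, because $m\ne q$. We can therefore choose numbers $f_q,\dots,f_{2N}$ for which $\kappa z$ has zero gradient and positive definite Hessian. We take these as $G_q(0),\dots,G_{2N}(0)$.

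Extend each $G_n$ smoothly across the boundary, and solve $G_n(w,x,t)=\delta_{n,q-1}$, $n<q$, with $w(0,0)=0$. Equations (3.2) hold to infinite order at the origin. The first argument of this section, read in formal power series, shows that the Taylor series of $w$ solves (2.6) with $f_n(0,0)=G_n(0)$.

Hence $\kappa w_{q-1}$ has a nondegenerate minimum, equal to zero, at the origin. Near the origin the graph of $w$ thus lies in the half-space where (3.2) holds exactly, and so $w$ is a true solution. By (3.12) it violates (3.10). We have proved the following result.

**Theorem 1.** *Let $q\ge2$ and $m\ge1$.*

*(i) Every zero of order exactly $q-1$ in $y_1$ of a smooth solution $F$ of (3.1) gives, through (3.3) applied to $F$ or $-F$, a local solution $u=w_x$ of (2.4).*

*(ii) Let $u$ be a smooth solution of (2.4) on a simply connected domain $\Omega$, with potential $w$. Suppose that $u$ is analytic or that $m/\gcd(m,q)$ is odd. Then exactly one solution $F$ of (3.1) on $\mathbb R^{q-1}\times\Omega$ is entire in $y$ and satisfies (3.3) throughout $\Omega$. It is given by (3.6).*

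*(iii) If $m/\gcd(m,q)$ is even, some germ of a smooth solution of (2.4) is not of the form (3.3) for any smooth solution $F$ of (3.1).*

## 4. Conservation laws and Hamiltonian structures

We turn to the conjecture on conserved densities. Let $h'$ be the Fréchet derivative of $h$ with respect to $u$, and put $A=h'\partial$, so that $K_m'=\partial A\partial^{-1}$. Symmetries and cosymmetries of (2.6) are the columns $Y,\gamma\in\mathcal A^q$ that satisfy
$$D_tY=AY,\qquad D_t\gamma=-A^*\gamma,$$
respectively. We use two standard facts$^{10)}$: the variational derivative of a conserved density is a cosymmetry, and a density has zero variational derivative exactly when it is a total $x$-derivative.

Let us first identify symmetries and cosymmetries with chains. A one-form with coefficients in $\mathcal A$ is a *contact form* if it annihilates $D_x$ and $D_t$. The total derivatives act on forms as Lie derivatives. The column of contact forms $\theta=dw-u\,dx-h\,dt$ satisfies $D_t\theta=A\theta$.

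To an $\epsilon$-chain $g$ we attach the forms
$$\sigma_n=\tfrac12dg_n-\epsilon\sum_{i\in I}g_{n+i}\,dw_i,\tag{4.1}$$
which are contact forms by (2.8). Since $\sum_{i,j}g_{n+i+j}\,dw_j\wedge dw_i=0$, we have
$$d\sigma_n=-2\epsilon\sum_{i\in I}\sigma_{n+i}\wedge dw_i.\tag{4.2}$$
Regard $\sigma$ as the $\mathcal A$-linear map $\lambda^n\mapsto\sigma_n$. Cartan's formula and (4.2) give $D\sigma=\sigma D^\epsilon$.

Denote by $\omega_n$ the forms attached to $f$. Then $\omega(\beta)=T\theta$, because both sides are contact forms and agree modulo $dx,dt$. As $x,t,w,f_q,f_{q+1},\dots$ are coordinates, $dx,dt,\omega_0,\omega_1,\dots$ form a basis of the one-forms. So $\omega$ is an isomorphism from $\mathcal A[\lambda]$ onto the contact forms. The basis $\alpha=T^{-1}\beta$ is mapped to $\theta$, whence
$$D_t^-\alpha=A\alpha,\qquad\text{with $\partial$ acting as }D_x^-.\tag{4.3}$$

A symmetry $Y$ defines an evolutionary vector field $X$ that commutes with $D_x$ and $D_t$, and then $g_n=\omega_n(X)$ is a $(-)$-chain with $g(\beta)=TY$. Conversely, (4.3) shows that $Y=g(\alpha)$ is a symmetry for every $(-)$-chain $g$. Thus *symmetries correspond bijectively to $(-)$-chains*.

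On the other hand, (2.3) gives $D_te^{2W}=D_x(c^{(m)}e^{2W})$ for every real $\lambda$. The variational derivative $2e^{2W}\beta$ of this density is a cosymmetry, which means that
$$D_t^+\beta=-A^*\beta,\qquad\text{with $\partial$ acting as }D_x^+.\tag{4.4}$$
By (2.9), *cosymmetries correspond bijectively to $(+)$-chains* through $\gamma=g(\beta)$.

The remaining results rest on one comparison of leading coefficients, in the spirit of the formal operators of Ref. 4). To allow nonlocal coefficients, let $\mathcal B$ be any commutative algebra that contains $\mathcal A$, carries commuting derivations extending $D_x$ and $D_t$, and in which $v_{q-1}$ is not a zero divisor. One may take $\mathcal B=\mathcal A$.

Let $S:\mathcal B[\lambda]\to\mathcal B((\lambda^{-1}))$ be a nonzero $\mathcal B$-linear *intertwiner*, that is, $D^{\epsilon'}S=SD^\epsilon$ for both $D$. With $\eta=\epsilon\epsilon'$ this reads
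$$\eta\,S(\lambda^kDW)-(DW)\,S\lambda^k=\tfrac{\epsilon'}2D(S\lambda^k),\qquad k\ge0.\tag{4.5}$$
For $D=D_x$, this equation expresses $S\lambda^{k+q}$ through the preceding $q$ values and shows by induction that $\deg S\lambda^k-k$ is bounded above. Call its maximum $r$ the *order* of $S$, and write
$$S\lambda^k=a_k\lambda^{k+r}+b_k\lambda^{k+r-1}+\cdots,$$
where the $a_k$ are not all zero.

Since $q\ge2$, the right side of (4.5) does not contribute to the two highest powers of $\lambda$. Also, $H$ has no term $\lambda^{N-1}$. The coefficients of these two powers therefore give
$$a_k=\eta a_{k+q},\qquad b_k-\eta b_{k+q}=v_{q-1}(a_k-\eta a_{k+q-1}),\tag{4.6a}$$
$$a_k=\eta a_{k+N},\qquad b_k=\eta b_{k+N}.\tag{4.6b}$$
Summing the second equation in (4.6a) over $k,k+q,\dots,k+(n-1)q$, with weights $1,\eta,\dots,\eta^{n-1}$, we find
$$b_k-\eta^nb_{k+nq}=n\,v_{q-1}(a_k-\eta a_{k+q-1}).$$
For $n=2N$ the left side vanishes by (4.6b). Hence $a_k=\eta a_{k+q-1}$ for all $k$, and so $a_{k+1}=\eta a_{k+q}=a_k$. The first equation in (4.6a) now forces $\eta=1$. In summary,
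$$S\ne0\quad\Longrightarrow\quad\epsilon=\epsilon'\ \text{ and }\ a_0=a_1=a_2=\cdots\ne0.\tag{4.7}$$

Now let $\gamma$ be a cosymmetry, with chain $g$ and forms $\sigma$. The map $\omega^{-1}\sigma$ is an intertwiner with $\epsilon=1$ and $\epsilon'=-1$, so it vanishes. Thus
$$dg_n=2\sum_{i\in I}g_{n+i}\,dw_i,$$
and the $g_n$ depend only on $w,x,t$. Comparison with (3.2) shows that $\gamma=\frac12\,\delta g_0/\delta w$, where
$$g_0=e^{2w_0}F(-w_1,\dots,-w_{q-1},-x,-t)\tag{4.8}$$
for a solution $F$ of (3.1). Conversely, every function (4.8) begins a $(+)$-chain and is conserved, since $D_tg_0=g(2H)=D_x\,g(c^{(m)})$.

In particular, $\partial\gamma/\partial w_0=2\gamma$, so a local cosymmetry of (2.6) is zero. If $\varrho$ is a local conserved density of (2.4), then $\tilde\gamma=\delta\varrho/\delta u$ therefore satisfies $\partial\tilde\gamma=-\delta\varrho/\delta w=0$. It follows that $D_t\tilde\gamma=h'^*\partial\tilde\gamma=0$ as well, and $\tilde\gamma$ is constant.

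**Theorem 2.** *Let $q\ge2$ and $m\ge1$. Modulo total $x$-derivatives, the local conserved densities of (2.4), of any order and with any dependence on $x$ and $t$, form the $q$-dimensional space with basis $v_0,\dots,v_{q-1}$. The conserved densities of (2.6), modulo total $x$-derivatives, correspond bijectively through (4.8) to the smooth solutions of (3.1).*

Let us next consider Hamiltonian structures. A Hamiltonian flow preserves its Hamiltonian operator $J$, or its symplectic operator $\Sigma$. For (2.4), this means$^{10)}$
$$D_t(J)=K_m'J+JK_m'^*,\qquad D_t(\Sigma)+\Sigma K_m'+K_m'^*\Sigma=0,\tag{4.9}$$
respectively, where $D_t$ acts on the coefficients. We allow $J$ and $\Sigma$ to be arbitrary $q\times q$ matrices over the ring $\mathcal B((\partial^{-1}))$ of pseudo-differential operators.

The operator $D_x^\epsilon$ is invertible on $\mathcal B((\lambda^{-1}))$, and its inverse lowers degrees by $q$. Hence pseudo-differential operators act on this space. The elements $\partial^k\lambda^i$, with $k\in\mathbb Z$ and $0\le i<q$, have distinct degrees and nonzero constant leading coefficients. So a matrix operator that annihilates $\beta$, or $\alpha$, is zero.

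The operator $\tilde J=\partial^{-1}J\partial^{-1}$ satisfies $D_t(\tilde J)=A\tilde J+\tilde JA^*$. By (4.4), $D_t^+(\tilde J\beta)=A\tilde J\beta$. In view of (4.3), the homomorphism of $\mathcal B[\partial]$-modules defined by $\alpha\mapsto\tilde J\beta$ is an intertwiner with $\epsilon=-1$ and $\epsilon'=1$. It vanishes by (4.7), so $J=0$.

Likewise, $\tilde\Sigma=\partial\Sigma\partial$ satisfies $D_t^-(\tilde\Sigma\alpha)=-A^*\tilde\Sigma\alpha$. Then $\beta\mapsto\tilde\Sigma\alpha$ defines an intertwiner with $\epsilon=1$ and $\epsilon'=-1$, and so $\Sigma=0$.

**Theorem 3.** *For $q\ge2$ and $m\ge1$, neither equation in (4.9) has a nonzero matrix pseudo-differential solution with coefficients in $\mathcal B$. In particular, (2.4) has no local, weakly nonlocal or rational Hamiltonian or symplectic structure.*

## 5. Weyl symmetry algebras

It remains to determine all symmetries. Multiplication by $\lambda$ and the operator
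$$\nabla=\tfrac12\frac{\partial}{\partial\lambda}-\frac{\partial W}{\partial\lambda}$$
act on $\mathcal A[\lambda]$. For any vector field $X$, both commute with $X^-=X-2(XW)$, as conjugation by $e^{2W}$ shows. In particular, they commute with $D_x^-$ and $D_t^-$. Since $[\nabla,\lambda]=\frac12$, they generate a copy $\mathcal W$ of the real Weyl algebra, with basis $\nabla^j\lambda^k$, $j,k\ge0$.

Let us first show that every intertwiner $S:\mathcal A[\lambda]\to\mathcal A[\lambda]$ with $\epsilon=\epsilon'=-1$ belongs to $\mathcal W$. If $S\ne0$, its order $r$ is nonnegative, because $a_0\ne0$ by (4.7). We use induction on $r$.

The commutator $S'=[S,\lambda]$ is again an intertwiner. Suppose that it is nonzero, with order $r'$ and leading coefficient $a'$, which is independent of $k$ by (4.7). Then
$$[S,\lambda^i]=\sum_{j<i}\lambda^jS'\lambda^{i-1-j},\qquad i\ge1,$$
has order $r'+i-1$ and leading coefficient $ia'$. So $[S,H]$ has order exactly $r'+N-1$. By (4.5) this order is at most $r$, and therefore $r'<r$. Thus $S'\in\mathcal W$, whether or not it vanishes.

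Since $[\nabla^{j+1}\lambda^k,\lambda]=\frac{j+1}2\nabla^j\lambda^k$, there is $P\in\mathcal W$ with $[P,\lambda]=S'$. The difference $S-P$ commutes with $\lambda$, so it is multiplication by a polynomial. The coefficients of this polynomial are annihilated by $D_x$ and $D_t$ and are therefore constant. Hence $S\in\mathcal W$.

For $P\in\mathcal W$, the functional $fP$ is a $(-)$-chain. We denote its symmetry by $Y_P$. For a $(-)$-chain $g$ and a vector field $X$, formula (4.1) says that $2\sigma(X)=Xg-gX^-$. As $P$ commutes with $X^-$, the forms attached to $fP$ are $\omega P$.

The $(-)$-chains with $\sigma=0$ are exactly the solutions $G$ of (3.2), evaluated at $y=w$. They give the superposition symmetries
$$Z_G=T^{-1}(G_0,\dots,G_{q-1})^T.\tag{5.1}$$
For an arbitrary $(-)$-chain $g$, the intertwiner $P=\omega^{-1}\sigma$ lies in $\mathcal W$, and the forms attached to $g-fP$ vanish. Consequently every symmetry is uniquely of the form $Y_P+Z_G$.

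To compute commutators, we use the convention $[Y,\tilde Y]=Y'[\tilde Y]-\tilde Y'[Y]$ of Ref. 2). Let $X,g,\sigma$ and $\tilde X,\tilde g,\tilde\sigma$ be the vector fields, chains and forms of two symmetries. By (4.2), the chain of their commutator is
$$\omega_n([\tilde X,X])=\tilde Xg_n-X\tilde g_n-d\omega_n(\tilde X,X)=2\sigma_n(\tilde X)-2\tilde\sigma_n(X).$$
It follows that
$$[Y_P,Y_{\tilde P}]=-2Y_{[P,\tilde P]},\qquad[Y_P,Z_G]=2Z_{GP},\qquad[Z_G,Z_{\tilde G}]=0.\tag{5.2}$$

Let us make the $Y_P$ explicit. For a symmetry $Y$ put $\hat Y=\sum_{i<q}Y_i\lambda^i$, so that $g_n=f(\lambda^n\hat Y)$ for $n<q$. Using $f(Q\beta)=0$, the $x$-equation (2.8) with $n=0$ gives $g_q=\frac12\partial Y_{q-1}+f(\lambda^q\hat Y)$. Hence
$$g_{n+1}=f\Bigl(\lambda^n\bigl[\lambda\hat Y+(\tfrac12\partial+Q)Y_{q-1}\bigr]\Bigr),\qquad n<q.$$
The polynomial in square brackets is $\widehat{RY}$. So $g\mapsto g\lambda$ corresponds to $Y\mapsto RY$.

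Further, $(g\nabla)_n=\frac n2g_{n-1}-\sum_{i\in I}iw_ig_{n+i-1}$. Thus $g\mapsto g\nabla$ corresponds to a second recursion operator,
$$\Psi=\tfrac12T^{-1}\Delta T-\sum_{i=1}^{q-1}iw_iR^{i-1}+qxR^{q-1}+NtR^{N-1},\tag{5.3}$$
where the only nonzero entries of the matrix $\Delta$ are $\Delta_{n,n-1}=n$. The chain $f$ itself corresponds to $e=(1,0,\dots,0)^T$. Therefore
$$Y_{\nabla^j\lambda^k}=R^k\Psi^je,\qquad j,k\ge0.\tag{5.4}$$
These symmetries are polynomials in $x$, $t$, $w$ and the derivatives of $w$.

For $k<q$, the columns $R^ke$ are the unit columns, and $R^qe=u$. Since $\Delta Te=0$, the $x$-derivative of $\Psi e$ is the Galilean symmetry
$$\tau_{-1}=NtK_{m-1}+\rho_{-1},\qquad\rho_{-1}=\bigl(-v_1,-2v_2,\dots,-(q-1)v_{q-1},\,q\bigr)^T.\tag{5.5}$$
Taking primitives in $\mathcal A$, with $\partial^{-1}q=qx$, we have $\Phi\rho_{-1}=\rho_0$ and
$$K_n=\partial Y_{\lambda^{q+n}}\quad(n\ge0),\qquad\tau_n=\partial Y_{\nabla\lambda^{n+1}}\quad(n\ge-1).\tag{5.6}$$
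So the symmetries of Ref. 2) come from the terms with $j\le1$ in (5.4), and the $q$ potentials account for all of their nonlocality. The relations $[K_k,\tau_n]=(k+q)K_{k+n}$ and $[\tau_k,\tau_n]=(k-n)\tau_{k+n}$ found there are special cases of (5.2).

Finally, let $V$ be a local symmetry of (2.4). Since $D_tV=\partial h'V$, its components are conserved densities. By Theorem 2, $V=\partial Y$, where $Y$ is the sum of a local column and a constant matrix times $w$. The column $D_tY-AY$ has zero $x$-derivative, so it depends on $t$ alone. Subtracting its primitive from $Y$, we may assume that $Y=Y_P+Z_G$ is a symmetry of (2.6).

For $j<q$, (5.2) gives
$$\partial Y/\partial w_j=[Y,Y_{\lambda^j}]=-2Y_{[P,\lambda^j]}-2Z_{G\lambda^j}.$$
This must be a constant column, that is, $Y_p$ for a polynomial $p(\lambda)$ of degree less than $q$. For $j=0$ we obtain $G=0$. For $j=1$ we obtain $P=\nabla p_1(\lambda)+p_0(\lambda)$. For $j=q-1$ we find that $\lambda^{q-2}p_1$ has degree less than $q$, so $\deg p_1\le1$. With (5.6), this completes the classification.

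**Theorem 4.** *Let $q\ge2$ and $m\ge1$. The Lie algebra of all symmetries of the potential system (2.6) is the semidirect sum of the Weyl algebra, with basis (5.4), and the abelian ideal of superposition symmetries (5.1). Its commutators are given by (5.2). The local symmetries of (2.4) have the basis $\tau_{-1},\tau_0,K_0,K_1,K_2,\dots$.*

## 6. Conclusions and Remarks

Both conjectures of Ref. 2) hold for all $q\ge2$. Theorem 2 gives the exact number of conserved densities for each single system, without assuming that they are polynomial. Theorem 1 gives $C$-integrability, in the sense that the substitution (3.3), with inverse (3.6), reduces the system to linear equations with constant coefficients. The substitution is of hodograph type, since $w_1,\dots,w_{q-1}$ become independent variables. Hodograph transformations also lead to the heat hierarchy for certain hydrodynamic type systems$^{11)}$.

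When $q=2$, the substitution becomes
$$F(w_1,x,t)=0,\qquad v_1=w_{1x},\qquad v_0=\tfrac12\partial\ln|F_y(w_1,x,t)|,\tag{6.1}$$
where $F_x=\frac12F_{yy}$ and $F_t=2(-\frac12\partial_y)^{m+2}F$. The two recursion operators are
$$R=\begin{pmatrix}0&\frac12\partial+v_0\\1&v_1\end{pmatrix},\qquad\Psi=\begin{pmatrix}-w_1&\frac12\\0&-w_1\end{pmatrix}+2xR+(m+2)tR^{m+1}.\tag{6.2}$$
The first system is
$$v_{0t}=\tfrac12v_{1xx}+(v_0v_1)_x,\qquad v_{1t}=v_{0x}+2v_1v_{1x}.\tag{6.3}$$
For example, $F=y^3+3xy-\frac32t$ gives the following solution on $x>0$:
$$w_1^3+3xw_1=\tfrac32t,\qquad v_0=\frac{x-w_1^2}{2(x+w_1^2)^2},\qquad v_1=-\frac{w_1}{x+w_1^2}.$$

For (6.3), formula (6.1) is Adler's parametrization up to normalization. It was noted in Ref. 4) that this parametrization depends on one function of one variable, whereas the general solution depends on two. Theorem 1 shows that no smooth solution is missed. The two counts are compatible, because a solution of $F_x=\frac12F_{yy}$ can also be specified by two functions of $x$ on a line $y=\text{const}$.

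The assumption $q\ge2$ is essential in Theorem 3 and in the second part of Theorem 2. For $q=1$ and $m=2$, the function $\psi=e^{2w_0}$ solves $\psi_t=\frac14\psi_{xxx}$, which is Hamiltonian and conserves $\psi^2$. For $q\ge2$, the term containing $v_{q-1}$ in (4.6a) rules this out.

The series (3.6) does not involve $m$, so it linearizes any finite set of flows at once for analytic solutions. Solutions of the heat hierarchy are the simplest Wronskian $\tau$-functions of the KP hierarchy$^{12)}$. This supplies a link with Sato theory, about which Ma and Zhou asked: their hierarchy describes the motion of a $(q-1)$-fold zero of such a $\tau$-function. Their questions about Darboux transformations and bilinear forms are not treated here.
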